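\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Exa}[Def]{Example}
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{con}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb R}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Ga}{\Gamma}
\newcommand{\ox}{\otimes}
\DeclareMathOperator{\prop}{Prop}
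\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}

\title[Controlled algebras and coarse fibrations]{Controlled algebras and the twisted coarse Baum-Connes conjecture for coarse fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of a theorem of Deng and Guo: the twisted coarse Baum-Connes conjecture with coefficients passes from the base and the fiber of a coarse fibration to its total space. We show that the conjecture for a space is equivalent to a vanishing property: a $C^*$-algebra controlled over the space has trivial $K$-theory whenever its block diagonal subalgebras with uniformly bounded blocks do. This property passes to total spaces by a change of grading on the underlying Hilbert space. As a by-product, the twisted assembly map is bijective for all coefficients as soon as it is surjective for all coefficients.
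\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a metric space $X$ with bounded geometry, the coarse Baum-Connes conjecture predicts that the assembly map
$$\mu: KX_*(X)\to K_*(C^*(X))$$
from coarse $K$-homology to the $K$-theory of the Roe algebra is bijective. Where it holds, higher indices can be computed from local data, with consequences for the Novikov conjecture and for positive scalar curvature.

Yu \cite{Yu00} proved the conjecture for spaces that embed coarsely into Hilbert space. By work of Arzhantseva and Tessera \cite{AT}, an extension of two coarsely embeddable groups can fall outside this class. To reach such extensions, Deng and Guo \cite{DG} attached a twisted Roe algebra $C^*_\Ga(X)$ and an assembly map $\mu_\Ga$ to each \emph{coarse $X$-algebra} $\Ga$. Their twisted conjecture asks that every $\mu_\Ga$ be bijective. Our purpose is to give a simpler proof of their main result.

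\begin{Thm}[{\cite[Theorem 1.3]{DG}}]\label{thm:main}
Suppose that $Z\hookrightarrow X\xrightarrow{p}Y$ is a coarse fibration of spaces with bounded geometry, and that the twisted coarse Baum-Connes conjecture with arbitrary coefficients holds for $Y$ and for $Z$. Then it holds for $X$.
\end{Thm}

The proof in \cite{DG} is modelled on Oyono-Oyono's work on group extensions \cite{OO}. It moves the problem to $X\times Y$ by an imprimitivity argument, compares the Rips complexes of the product with products of Rips complexes, and introduces algebras that are localized in one factor only. Each of its four steps relies on an induction over skeleta. Zhang treated products for filtered coefficients in \cite{Zh24}, and used products and one-directional localization for group extensions in \cite{Zh25}.

We use none of these constructions, and we never compare the assembly maps of two different spaces. Instead, we restate the conjecture without Rips complexes. Consider a $C^*$-algebra $B$ on a Hilbert space graded by $X$. We call it \emph{controlled} if the projections given by subsets of $X$ multiply it and its elements of finite propagation are dense. Each partition of $X$ into uniformly bounded sets determines a block diagonal subalgebra of $B$. We say that $X$ has the \emph{vanishing property} if $K_*(B)=0$ for every controlled $B$ for which all these subalgebras have trivial $K$-theory.

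\begin{Thm}\label{thm:criterion}
For a space $X$ with bounded geometry, the following are equivalent:
\begin{itemize}
\item[(1)] $\mu_\Ga$ is bijective for every coarse $X$-algebra $\Ga$;
\item[(2)] $\mu_\Ga$ is surjective for every coarse $X$-algebra $\Ga$;
\item[(3)] $X$ has the vanishing property.
\end{itemize}
\end{Thm}

Theorem \ref{thm:main} follows quickly. An algebra controlled over $X$ is also controlled over $Y$. Its block diagonal subalgebras over $Y$ are controlled over $Z$, and their block diagonal subalgebras over $Z$ are block diagonal subalgebras over $X$. The proof of Theorem \ref{thm:criterion} takes one Eilenberg swindle and one Mayer-Vietoris induction. We give both in full and quote only basic facts of $K$-theory.

Theorem \ref{thm:criterion} is a coarse counterpart of the description, due to Meyer and Nest \cite{MN}, of the Baum-Connes conjecture as a vanishing statement for weakly contractible coefficients. They also used that description to prove permanence results. A closely related idea is the going-down principle of Chabert, Echterhoff and Oyono-Oyono \cite{CEO}; see \cite{BP,Mao} for \'etale groupoids. The obstruction algebra, and the use of swindles and Mayer-Vietoris sequences for localization algebras, come from Yu \cite{Yu97,Yu98}.

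One point in the definitions needs a convention. On a Rips complex, the construction of \cite{DG} identifies matrix blocks with elements of the fiber of $\Ga$. The identification is immaterial when $\Ga$ is \emph{stable} in the sense of Deng and Toyota \cite{DT}. For other $\Ga$, an arbitrary identification need not produce an assembly map, even for $X=\IZ$ (Example \ref{exa:bad}). We therefore stabilize such a $\Ga$ first, which leaves $K_*(C^*_\Ga(X))$ unchanged. With this convention, Theorem \ref{thm:main} is proved for all coarse $X$-algebras, while its hypothesis is used only for stable ones.

Section 2 contains the definitions of twisted Roe algebras, controlled algebras and coarse fibrations. In Section 3, we recall the twisted conjecture and carry out the swindle. Both theorems are proved in Section 4, and Section 5 collects some consequences and comments.

\section{Twisted Roe algebras and controlled algebras}

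In this section, we fix notation and introduce the algebras that we use. A \emph{space} is a uniformly discrete metric space with bounded geometry; thus, for each $r$, the closed balls $N_r(x)$ have uniformly bounded cardinality. We write $N_r(S)=\bigcup_{x\in S}N_r(x)$. A \emph{bounded family} is a family of pairwise disjoint nonempty subsets of uniformly bounded diameter. A \emph{partial translation} is a bijection $v$ between two subsets with $\sup_x d(x,v(x))<\infty$.

Bounded geometry enters through \emph{coloring}: the vertices of a graph of bounded degree split into finitely many classes, none of which contains an adjacent pair. For instance, $\{(x,y):d(x,y)\le r\}$ is a finite disjoint union of graphs of partial translations.

A $C^*$-algebra is \emph{acyclic} if both its $K$-groups vanish. Besides homotopy invariance, continuity and the six-term sequence, we use the following standard facts; see \cite[Section 2.7]{WY}.
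\begin{itemize}
\item[(K1)] For a projection $q\in M(A)$, the inclusion of $qAq$ into the ideal $\overline{AqA}$ is an isomorphism on $K$-theory. We call $q$ \emph{full} if this ideal is $A$.
\item[(K2)] Let $\alpha:A\to A'$ be a $*$-homomorphism and $W\in M(A')$ a partial isometry with $W^*W\alpha(a)=\alpha(a)$ for all $a$. Then $(\Ad_W\circ\alpha)_*=\alpha_*$. Also, $(\alpha+\beta)_*=\alpha_*+\beta_*$ for $*$-homomorphisms with orthogonal ranges.
\item[(K3)] If $I$ and $J$ are closed ideals and $I$, $J$, $I\cap J$ are acyclic, then so is $I+J$.
\end{itemize}

\subsection{Coarse algebras and twisted Roe algebras}

Fix a separable infinite-dimensional Hilbert space $H$ and put $\cK=\cK(H)$. For a function $f$ on $X$ and a partial translation $v$, let $v^*f$ be $f\circ v$ on $\dom v$ and zero elsewhere. Let $u_v$ be the partial isometry on $\ell^2(X)$ whose matrix is the indicator function of the graph of $v$.

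\begin{Def}[\cite{DG}]
Let $\cA$ be a $C^*$-algebra with $\cA\cong\cK\ox\cA$. A \emph{coarse $X$-algebra} with fiber $\cA$ is a $C^*$-subalgebra $\Ga\subseteq\ell^\infty(X,\cA)$ that is preserved by every $v^*$ and is mapped onto $\cA$ by every point evaluation. The \emph{twisted Roe algebra} $C^*_\Ga(X)$ is the closure of the $X\times X$ matrices $T$ over $\cA$ that are supported within bounded distance of the diagonal and for which all the functions $x\mapsto T(x,v(x))$ lie in $\Ga$.
\end{Def}

The norm can be computed in any faithful representation of $\cA$. Viewing $\Ga$ as the diagonal matrices, we have $u_vfu_v^*=v^*f$, and $C^*_\Ga(X)$ is the closed span of the operators $fu_v$ with $f\in\Ga$. Taking for $v$ the identity maps of subsets shows that $\ell^\infty(X)\Ga\subseteq\Ga$.

\begin{Def}[\cite{DT}]
A coarse $X$-algebra $\Ga$ with fiber $\cA=\cK\ox\cA_0$ is \emph{stable} if it is closed under multiplication by $\ell^\infty(X,\cB(H))$, acting on the first factor.
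\end{Def}

(The further condition in \cite{DT}, on tensoring with an element of $\cK$, follows from this one because every isomorphism $\cK\ox\cK\cong\cK$ is spatial.)

Every coarse algebra $\Ga$ has a \emph{stabilization} $\Ga^s\subseteq\ell^\infty(X,\cK\ox\cA)$, modelled on the uniform algebra of \cite{SW}. It is the closed span of the functions
$$x\mapsto\theta_{a(x),b(x)}\ox f(x),\qquad a,b\in\ell^\infty(X,H),\ f\in\Ga,$$
where $\theta_{a,b}=\langle\,\cdot\,,b\rangle a$. This is a stable coarse algebra. For a unit vector $\omega\in H$, the projection $\theta_{\omega,\omega}\ox1$ cuts $\Ga^s$ and $C^*_{\Ga^s}(X)$ down to $\Ga$ and $C^*_\Ga(X)$. It is full in both cases, since $\theta_{a,b}=\theta_{a,\omega}\theta_{\omega,\omega}\theta_{\omega,b}$. By (K1),
\begin{equation}\label{eq:stab}
K_*(\Ga^s)\cong K_*(\Ga),\qquad K_*(C^*_{\Ga^s}(X))\cong K_*(C^*_\Ga(X)).
\end{equation}

\subsection{Controlled algebras}

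Let $\cH=\bigoplus_{x\in X}\cH_x$ be a Hilbert space graded by $X$, not necessarily separable. For $S\subseteq X$, let $\chi_S$ be the projection onto $\bigoplus_{x\in S}\cH_x$. The \emph{propagation} of an operator $b$ is $\prop(b)=\sup\{d(x,y):\chi_xb\chi_y\ne0\}$. Infinite sums of operators are taken in the strong topology.

\begin{Def}
A $C^*$-algebra $B\subseteq\cB(\cH)$ is \emph{controlled over $X$} if $\chi_SB\subseteq B$ for all $S\subseteq X$ and the elements of finite propagation are dense in $B$. For a bounded family $\cU$, put
$$E_\cU(b)=\sum_{U\in\cU}\chi_Ub\chi_U,\qquad B_\cU=\{b\in B:E_\cU(b)=b\}.$$
We call $B$ \emph{locally acyclic} if every $B_\cU$ is acyclic. The space $X$ has the \emph{vanishing property} if every locally acyclic algebra controlled over $X$ is acyclic.
\end{Def}

It suffices to test local acyclicity on bounded partitions. Indeed, adding singletons extends $\cU$ to a partition $\cU'$, and $B_\cU$ is a direct summand of $B_{\cU'}$.

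\begin{Lem}\label{lem:cut}
Let $B$ be controlled over $X$, and let $(U_i)_{i\in I}$ and $(U'_i)_{i\in I}$ be bounded families with $\sup_id(U_i,U_i')<\infty$. Then $\sum_i\chi_{U_i}b\chi_{U_i'}\in B$ for all $b\in B$. In particular, $E_\cU$ is a contractive projection of $B$ onto $B_\cU$.
\end{Lem}

\begin{proof}
The sum has norm at most $\|b\|$, so we may assume that $\prop(b)<\infty$. Color $I$ with finitely many colors so that $d(U_i,U'_j)>\prop(b)$ for distinct $i,j$ of the same color. The sum over one color class $J$ is $\chi_Sb\chi_{S'}\in B$, where $S=\bigcup_{i\in J}U_i$ and $S'=\bigcup_{i\in J}U'_i$.
\end{proof}

\subsection{Coarse fibrations}

We need only two of the properties that define a coarse fibration $Z\hookrightarrow X\xrightarrow{p}Y$ in \cite[Definition 2.9]{DG}.
\begin{itemize}
\item[(F1)] The map $p$ is bornologous: a bound on $d(x,x')$ gives a bound on $d(p(x),p(x'))$.
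\item[(F2)] For each $r>0$, there are maps $\phi_{y}:p^{-1}(N_r(y))\to Z$ for $y\in Y$, and non-decreasing functions $\rho_\pm$ that tend to infinity and do not depend on $y$, such that
$$\rho_-(d(x,x'))\le d(\phi_y(x),\phi_y(x'))\le\rho_+(d(x,x')).$$
\end{itemize}

\section{The twisted coarse Baum-Connes conjecture and the obstruction algebra}

In this section, we express the conjecture as the acyclicity of an obstruction algebra, and we show that the obstruction vanishes on star-shaped sets. Unless stated otherwise, $\Ga$ is a stable coarse $X$-algebra with fiber $\cK\ox\cA_0$, where $\cA_0\subseteq\cB(H_0)$.

\subsection{The twisted assembly map}

Let $P_d$ be the set of rational points of the Rips complex of $X$ at scale $d$. These are the $\IQ$-valued probability measures on $X$ whose support has diameter at most $d$. Thus $P_0=X$. Give $P=\bigcup_dP_d$ the $\ell^1$-metric. Enumerate $X$, and let $\nu(\xi)$ be the first point at which $\xi\in P$ attains its maximum. Moving $\xi$ towards a vertex $x$ multiplies all the other coordinates by a common factor and increases the coordinate at $x$, so
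\begin{equation}\label{eq:star}
\nu((1-s)\xi+sx)\in\{\nu(\xi),x\}\qquad(s\in[0,1]\cap\IQ).
\end{equation}
Probability measures at distance less than $2$ have intersecting supports, so
\begin{equation}\label{eq:near}
\xi,\eta\in P_d,\quad\|\xi-\eta\|_1<2\quad\Longrightarrow\quad d(\nu(\xi),\nu(\eta))\le2d.
\end{equation}

Put $\cH=\ell^2(P)\ox H\ox H_0$, and write $1_F$ for the projection given by a subset $F\subseteq P$. We grade $\cH$ by $X$, setting $\chi_S=1_{\nu^{-1}(S)}$. Besides $\prop(T)$, an operator has the small-scale propagation
$$\delta(T)=\sup\{\|\xi-\eta\|_1:1_\xi T1_\eta\ne0\}.$$
Choose isometries $J_x:\ell^2(\nu^{-1}(x))\ox H\to H$. For a partial translation $v$, put
$$T^v(x)=J_x\,\chi_xT\chi_{v(x)}\,J_{v(x)}^*\quad(x\in\dom v),\qquad T^v(x)=0\quad(x\notin\dom v).$$

\begin{Def}\label{def:Rd}
The \emph{twisted Roe algebra $R_d$ of the Rips complex} is the closure of the set of operators $T=1_{P_d}T1_{P_d}$ of finite propagation such that $T^v\in\Ga$ for all $v$.
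\end{Def}

By stability, $R_d$ does not depend on the $J_x$, and $R_0=C^*_\Ga(X)$. If $W$ has finite propagation, then $(WT)^v=\sum_wW^w\cdot w^*(T^{v\circ w^{-1}})$, where $w$ runs over finitely many partial translations. So $R_d$ is a $C^*$-algebra. Call an operator \emph{scalar} if it has the form $W_0\ox1_{H_0}$. The same formula and stability give:
\begin{itemize}
\item[(M)] Every scalar operator of finite propagation supported on $P_d$ multiplies $R_d$.
\end{itemize}
In particular, $R_d$ is controlled over $X$.

A scalar isometry $V:1_F\cH\to1_{F'}\cH$ \emph{covers} a map $h:F\to F'$ if it sends $1_\xi\cH$ into $1_{h(\xi)}\cH$ for all $\xi\in F$. We extend it by zero to $\cH$. Countably many maps $h_j$ can be covered by isometries with pairwise orthogonal ranges: choose isometries $S_{j,\xi}$ of $H$ with pairwise orthogonal ranges, and send $e_\xi\ox\omega$ to $e_{h_j(\xi)}\ox S_{j,\xi}\omega$. If $V$ covers $\nu:P_d\to P_0$, then $V^*1_{P_0}V=1_{P_d}$. Hence $R_0$ is a full corner of $R_d$, and $K_*(R_d)\cong K_*(C^*_\Ga(X))$.

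\begin{Def}\label{def:L}
Let $D\subseteq R_d$ be a $C^*$-subalgebra. A \emph{local path} in $D$ is a bounded, uniformly continuous map $g:\IR_+=[0,\infty)\to D$ with $\delta(g(t))\to0$ as $t\to\infty$. The \emph{localization algebra} $L(D)$ is the closure of the local paths in the supremum norm. We write $O(D)$ for the kernel of the evaluation $L(D)\to D$ at zero.
\end{Def}

The contractible algebra $C_0(\IR_+,D)$ is an ideal of $L(D)$. In particular, the evaluation is onto. Subtracting $\max\{0,1-t\}g(0)$ from $g$ shows that the local paths vanishing at zero are dense in $O(D)$. Evaluation induces the \emph{twisted assembly map}
$$\mu_\Ga:\lim_{d\to\infty}K_*(L(R_d))\to\lim_{d\to\infty}K_*(R_d)\cong K_*(C^*_\Ga(X)).$$
If $\Ga$ is not stable, we put $\mu_\Ga=\mu_{\Ga^s}$. By \eqref{eq:stab}, its target is still $K_*(C^*_\Ga(X))$.

\begin{con}[Twisted coarse Baum-Connes conjecture with coefficients \cite{DG}]\label{conj}
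The map $\mu_\Ga$ is bijective for every coarse $X$-algebra $\Ga$.
\end{con}

By the six-term sequence and continuity, $\mu_\Ga$ is bijective if and only if the \emph{obstruction algebra}
$$O_\Ga=\overline{\bigcup\nolimits_dO(R_d)}$$
is acyclic.

\begin{Rem}
The formula of \cite[Definition 2.5]{DG} is obtained by taking the $J_x$ to be the restrictions of one unitary $\ell^2(P)\ox H\to H$. Our presentation differs from that of \cite{DG} in two ways that do not change the algebras. First, they use the semi-spherical metric. On the finite-dimensional complex $P_d$, it defines the same uniform structure as the $\ell^1$-metric. Second, they start from matrices with locally finitely many nonzero entries. An element $T\in R_d$ of finite propagation is a norm limit of such matrices $1_FT1_F$, where $F$ meets each fiber of $\nu$ in a finite set, and this truncation does not increase $\delta$. For a local path, one approximates the values at the multiples of a small number and interpolates linearly.
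\end{Rem}

\subsection{An Eilenberg swindle}

A set $F\subseteq P_d$ is \emph{star-shaped} about a vertex $c_F\in X$ if $(1-s)\xi+sc_F\in F$ for all $\xi\in F$ and $s\in[0,1]\cap\IQ$. For a family $\cF$ of pairwise disjoint star-shaped subsets of $P_d$, put
$$R(\cF)=\Big\{T\in R_d:T=\sum_{F\in\cF}1_FT1_F\Big\}.$$
Taking $s=1/2$ shows that the points of $F$ are supported in $N_d(c_F)$. So scalar operators that are block diagonal for $\cF$ have propagation at most $2d$, and they multiply $R(\cF)$ by (M). The next lemma adapts the swindles of \cite{Yu97,Yu98}.

\begin{Lem}\label{lem:swindle}
The algebra $O(R(\cF))$ is acyclic.
\end{Lem}

\begin{proof}
Define $h_s(\xi)=(1-s)\xi+sc_F$ for $\xi\in F\in\cF$. For $\xi,\eta$ in the same $F$,
\begin{equation}\label{eq:lip}
\|h_s(\xi)-h_{s'}(\eta)\|_1\le\|\xi-\eta\|_1+2|s-s'|.
\end{equation}
For integers $n,k\ge0$, put $s(n,k)=\min\{1,2n/(k+1)\}$. Cover the maps $h_{s(n,k)}$ by isometries $V_{n,k}$ with pairwise orthogonal ranges. For $t=k+\tau$ with $\tau\in[0,1]$, set
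$$V_n(t)=\cos\left(\tfrac{\pi\tau}2\right)V_{n,k}+\sin\left(\tfrac{\pi\tau}2\right)V_{n,k+1},\qquad W(t)=\sum_{n\ge0}V_{n+1}(t)V_n(t)^*.$$
The row $(V_0(t),V_1(t),\dots)$ is an isometry and is Lipschitz in $t$. Hence $W(t)$ is a partial isometry and is Lipschitz in $t$.

The four numbers $s(n',k')$ with $n'\in\{n,n+1\}$ and $k'\in\{k,k+1\}$ differ by at most $3/(k+1)\le3/t$, and all equal $1$ when $2n\ge t+2$. Also $s(0,k)=0$. So \eqref{eq:lip} gives $\delta(V_0(t))=0$ and $\delta(W(t))\le6/t$, and therefore $V_0$ and $W$ multiply $O(R(\cF))$. For $T\in R(\cF)$, it gives
\begin{equation}\label{eq:est}
\delta(V_n(t)TV_n(t)^*)\le\delta(T)+6/t.
\end{equation}
The left side of \eqref{eq:est} is zero when $2n\ge t+2$, because $h_1$ collapses each $F$ to a point.

Extend each $g\in O(R(\cF))$ by zero to negative times; it remains uniformly continuous. For $a\in\{0,1\}$ and $b\in[0,1]$, define
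$$\Phi_{a,b}(g)(t)=\sum_{n\ge0}V_{n+a}(t)\,g(t-n-b)\,V_{n+a}(t)^*.$$
For each $t$ the sum is finite, so it lies in $R(\cF)$, and it vanishes at $t=0$. It is bounded and uniformly continuous in $t$, being the conjugate of $\diag_n\,g(t-n-b)$ by a Lipschitz path of isometries. Only terms with $2n<t+2$ contribute to $\delta$. So if $g$ is a local path, then
$$\delta(\Phi_{a,b}(g)(t))\le6/t+\sup_{t'\ge t/2-2}\delta(g(t'))\longrightarrow0.$$
Thus $\Phi_{a,b}$ is a $*$-endomorphism of $O(R(\cF))$. By the uniform continuity of $g$, the family $b\mapsto\Phi_{1,b}$ is a homotopy. Finally,
$$\Phi_{0,0}=\Ad_{V_0}+\Phi_{1,1}\quad\text{(an orthogonal sum)},\qquad\Phi_{1,0}=\Ad_W\circ\Phi_{0,0}.$$
By (K2), $(\Phi_{0,0})_*=\mathrm{id}+(\Phi_{0,0})_*$. Hence the $K$-groups vanish.
\end{proof}

\section{Proof of the main theorem}

The proof has three steps. We first show that the vanishing property passes to the total space of a coarse fibration; this is the only place where the fibration appears. We then show that the vanishing property implies the conjecture, and finally that it follows from the surjectivity part of the conjecture.

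\medskip
\noindent{\bf Step 1. The vanishing property for coarse fibrations.}

\begin{Lem}\label{lem:fiber}
Let $p:X\to Y$ satisfy \textup{(F1)} and \textup{(F2)}. If $Y$ and $Z$ have the vanishing property, then so does $X$.
\end{Lem}

\begin{proof}
Let $B$ be controlled and locally acyclic over $X$. Grade its Hilbert space by $Y$, using the projections $\chi_{p^{-1}(y)}$. By (F1), $B$ is controlled over $Y$. So it suffices to show that $C=B_\cV$ is acyclic for every bounded partition $\cV$ of $Y$.

The members of $\cV$ lie in balls of a common radius. By (F2), there is a map $\phi:X\to Z$ whose restrictions to the sets $p^{-1}(V)$, $V\in\cV$, have common control functions $\rho_\pm$. Grade the Hilbert space by $Z$, using the projections $\chi_{\phi^{-1}(z)}$. We have $\chi_SC\subseteq C$ for all $S\subseteq X$. By Lemma \ref{lem:cut} over $Y$, the map $E_\cV$ is a contractive projection of $B$ onto $C$. It does not increase propagation over $X$, so the elements of $C$ with finite propagation over $X$ are dense in $C$. Such an element connects only points in the same $p^{-1}(V)$, so it has finite propagation over $Z$, by the bound $\rho_+$. Thus $C$ is controlled over $Z$.

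Let $\cW$ be a bounded partition of $Z$. The nonempty sets
$$p^{-1}(V)\cap\phi^{-1}(W),\qquad V\in\cV,\ W\in\cW,$$
form a partition $\cU$ of $X$, which is bounded because of $\rho_-$. Hence $C_\cW=B_\cU$ is acyclic. So $C$ is locally acyclic over $Z$, and therefore acyclic.
\end{proof}

\medskip
\noindent{\bf Step 2. From the vanishing property to the conjecture.}

Let $O_\Ga$ act pointwise on $\bigoplus_{t\in\IR_+}\cH$, with each summand graded by $X$ as in Section 3.

\begin{Lem}\label{lem:obstruction}
For every stable coarse $X$-algebra $\Ga$, the algebra $O_\Ga$ is controlled and locally acyclic over $X$.
\end{Lem}

\begin{proof}
By (M), $\chi_SO_\Ga\subseteq O_\Ga$. A local path $g\in O(R_d)$ is approximated by the piecewise linear path through its values at the multiples of a small $\varepsilon>0$. By \eqref{eq:near}, all but finitely many of these values have propagation at most $2d$. The others can be perturbed to have finite propagation. So $O_\Ga$ is controlled over $X$.

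Let $\cU$ be a bounded family whose members have diameter at most $r$, and choose $c_U\in U$. Consider the cones
$$F_{U,d}=\{(1-s)\xi+sc_U:\ \xi\in P_d\cap\nu^{-1}(U),\ s\in[0,1]\cap\IQ\}\subseteq P_{d+r}.$$
They are star-shaped, and by \eqref{eq:star},
$$P_d\cap\nu^{-1}(U)\subseteq F_{U,d}\subseteq\nu^{-1}(U).$$
So $\cF_d=\{F_{U,d}\}_{U\in\cU}$ is a disjoint family, and the algebras $O(R(\cF_d))$ increase with $d$ and lie in $(O_\Ga)_\cU$. By Lemma \ref{lem:cut}, $E_\cU$ maps $R_d$ into $R(\cF_d)$. It does not increase $\delta$, so it maps $O(R_d)$ into $O(R(\cF_d))$. Since $E_\cU$ is contractive and fixes $(O_\Ga)_\cU$, we get
$$(O_\Ga)_\cU=\overline{\bigcup\nolimits_dO(R(\cF_d))}.$$
This algebra is acyclic by Lemma \ref{lem:swindle}.
\end{proof}

\medskip
\noindent{\bf Step 3. From the conjecture to the vanishing property.}

We realize a locally acyclic algebra as a full corner of a twisted Roe algebra with acyclic coefficients. We then show that the domain of the assembly map vanishes for such coefficients.

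\begin{Lem}\label{lem:corner}
Let $B$ be controlled and locally acyclic over $X$. There is an acyclic coarse $X$-algebra $\Ga$ with $K_*(C^*_\Ga(X))\cong K_*(B)$.
\end{Lem}

\begin{proof}
Let $\cA$ be the closure of the union of the algebras $\chi_SB\chi_S$ over finite $S\subseteq X$. Tensoring $B$ with $\cK$ tensors $\cA$ and each $B_\cU$ with $\cK$, so we may assume that $\cA\cong\cK\ox\cA$. For $r\ge0$, let $\Ga_r$ be the set of bounded functions $f:X\to\cA$ such that
$$f(x)=\chi_{N_r(x)}f(x)\chi_{N_r(x)}\quad(x\in X),\qquad f[S]:=\sum_{x\in S}f(x)\in B\quad(S\subseteq X).$$
Color $X=S_1\sqcup\dots\sqcup S_m$ so that each family $\cU_j=\{N_r(x)\}_{x\in S_j}$ is disjoint. Then the sums converge, and $f[S]=\sum_j\chi_{N_r(S\cap S_j)}f[S_j]$, so the second condition need only be checked for $S=S_j$. Therefore $f\mapsto(f[S_j])_j$ identifies $\Ga_r$ with the acyclic $C^*$-algebra $\bigoplus_jB_{\cU_j}$.

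The $\Ga_r$ increase with $r$, so $\Ga=\overline{\bigcup_r\Ga_r}$ is acyclic. It contains $C_0(X,\cA)$. Moreover, $v^*\Ga_r\subseteq\Ga_{r+r'}$ if $v$ moves points by at most $r'$, since $(v^*f)[S]=f[v(S\cap\dom v)]$. So $\Ga$ is a coarse $X$-algebra.

Let $\cH_B$ be the Hilbert space of $B$, and represent $C^*_\Ga(X)$ on $\ell^2(X)\ox\cH_B$. Define an isometry and a projection by
$$V:\cH_B\to\ell^2(X)\ox\cH_B,\quad V\zeta=\sum_xe_x\ox\chi_x\zeta,\qquad q=VV^*=\diag_x\,\chi_x.$$
The entries of $VbV^*$ are $\chi_xb\chi_y$. By Lemma \ref{lem:cut}, the function $x\mapsto\chi_xb\chi_{v(x)}$ lies in $\Ga$ for all $b\in B$ and all $v$. Applying this to $b$ of finite propagation gives $VBV^*\subseteq C^*_\Ga(X)$.

Conversely, let $f\in\Ga_r$. For $x\in S_j$ we have $\chi_xf(x)=\chi_xf[S_j]$. Hence $(qf)[S_j]=\chi_{S_j}f[S_j]\in B$, so $qf\in\Ga_r$, and $q$ multiplies $C^*_\Ga(X)$. By Lemma \ref{lem:cut} again,
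$$V^*fu_vV=\sum_j\ \sum_{x\in S_j\cap\dom v}\chi_xf[S_j]\chi_{v(x)}\in B.$$
Thus $qC^*_\Ga(X)q=VBV^*\cong B$.

Finally, let the graphs of $v_1,\dots,v_n$ partition $\{(x,y):d(x,y)\le r\}$. Then $\sum_iu_{v_i}qu_{v_i}^*=\diag_x\,\chi_{N_r(x)}$ acts as a unit on $\Ga_r$. So $q$ is full, and (K1) applies.
\end{proof}

\begin{Lem}\label{lem:MV}
If a stable coarse $X$-algebra $\Ga$ is acyclic, then so is $L(R_d)$ for every $d$.
\end{Lem}

\begin{proof}
It suffices to show that $A=L(R_d)/C_0(\IR_+,R_d)$ is acyclic. For a subcomplex $\Sigma\subseteq P_d$, consider the ideal $I(\Sigma)=\overline{A1_\Sigma A}$. We claim that
\begin{equation}\label{eq:lattice}
I(\Sigma\cup\Sigma')=I(\Sigma)+I(\Sigma'),\qquad I(\Sigma\cap\Sigma')=I(\Sigma)\cap I(\Sigma').
\end{equation}
The ideals increase with the subcomplex, and $1_{\Sigma\cup\Sigma'}=1_\Sigma+1_{\Sigma'}-1_\Sigma1_{\Sigma'}$ gives the first identity. For the second, put $\Lambda=\Sigma\cap\Sigma'$. The ideal $I(\Sigma)\cap I(\Sigma')=\overline{I(\Sigma)I(\Sigma')}$ is generated by the classes of local paths $g=1_\Sigma g1_{\Sigma'}$, so we must show that these lie in $I(\Lambda)$.

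Suppose that $\xi\in\Sigma$, $\eta\in\Sigma'$ and $\|\xi-\eta\|_1<2$. Restricting $\xi$ to $\supp\eta$ and normalizing gives a point of $\Lambda$, whence
\begin{equation}\label{eq:dist}
\dist(\xi,\Lambda)\le2\,\xi(X\setminus\supp\eta)\le\|\xi-\eta\|_1.
\end{equation}
On $N=\{\xi\in P_d:\dist(\xi,\Lambda)<1\}$, choose $h:N\to\Lambda$ with $\|h(\xi)-\xi\|_1\le2\dist(\xi,\Lambda)$. Let $V$ cover $h$; if $\Lambda$ is empty, then $V=0$. By \eqref{eq:near} and (M), $V$ multiplies $R_d$. As soon as $\delta(g(t))<1$, the estimate \eqref{eq:dist} gives
$$V^*Vg(t)=1_Ng(t)=g(t),\qquad\delta(Vg(t))\le3\delta(g(t)).$$
So $Vg$ is a local path, and $g^*g=(Vg)^*1_\Lambda(Vg)$ in $A$. Hence $g\in I(\Lambda)$, which proves \eqref{eq:lattice}.

Call $\Sigma$ \emph{elementary} if it is the union of a family $\cF$ of pairwise disjoint closed simplices. Distinct members of $\cF$ are at distance $2$, so a local path supported on $\Sigma$ eventually lies in $R(\cF)$. Therefore
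$$1_\Sigma A1_\Sigma\cong L(R(\cF))/C_0(\IR_+,R(\cF)),$$
and (K1) and Lemma \ref{lem:swindle} give $K_*(I(\Sigma))\cong K_*(R(\cF))$. Choose a vertex $c_F$ of each $F\in\cF$, and let $C$ be the set of these vertices. An isometry covering the collapse of each $F$ to $c_F$ shows that $1_C$ is full for $R(\cF)$. Its corner consists of the functions in $\Ga$ supported on $C$, and these form a direct summand of $\Ga$. So $I(\Sigma)$ is acyclic when $\Sigma$ is elementary.

The intersection of two elementary subcomplexes is elementary. Thus, if $\Sigma_1,\dots,\Sigma_m$ are elementary, then $(\Sigma_1\cup\dots\cup\Sigma_{m-1})\cap\Sigma_m$ is a union of $m-1$ elementary subcomplexes. By \eqref{eq:lattice}, (K3) and induction on $m$, the ideal $I(\Sigma_1\cup\dots\cup\Sigma_m)$ is acyclic. Each simplex of $P_d$ meets boundedly many others, so coloring the simplices writes $P_d$ as such a union. Hence $A=I(P_d)$ is acyclic.
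\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Clearly (1) implies (2). Assume (2), and let $B$ be controlled and locally acyclic over $X$. Take $\Ga$ from Lemma \ref{lem:corner}. By \eqref{eq:stab}, $\Ga^s$ is acyclic, so the domain of $\mu_{\Ga^s}$ is zero by Lemma \ref{lem:MV}. Its target is isomorphic to $K_*(B)$, which therefore vanishes. This proves (3).

Assume (3). By Lemma \ref{lem:obstruction}, $O_\Ga$ is acyclic, and so $\mu_\Ga$ is bijective, for every stable $\Ga$. This includes the stabilization of every coarse $X$-algebra, so (1) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:criterion}, $Y$ and $Z$ have the vanishing property. By Lemma \ref{lem:fiber}, so does $X$. By Theorem \ref{thm:criterion} again, $X$ satisfies Conjecture \ref{conj}.
\end{proof}

\section{Some remarks}

We did not use the surjectivity of $p$, nor that the fibers are coarsely equivalent to one another or to their thickenings. Moreover, the space $Z$ in the proof of Lemma \ref{lem:fiber} may depend on the partition $\cV$. So the same proof gives a more general statement.

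\begin{Cor}\label{cor:general}
Let $p:X\to Y$ be a bornologous map of spaces, where $Y$ satisfies Conjecture \ref{conj}. Suppose that, for each $r$, the sets $p^{-1}(N_r(y))$, $y\in Y$, embed coarsely, with common control functions, into a space $Z_r$ that satisfies Conjecture \ref{conj}. Then $X$ satisfies Conjecture \ref{conj}.\qed
\end{Cor}

When $Y$ is a point, this says that the conjecture passes to subspaces and is a coarse invariant, as was shown in \cite{DT}. It also applies to the quotient map of an extension $1\to N\to G\to Q\to1$ of countable groups, where the sets $p^{-1}(N_r(y))$ lie in translates of one bounded neighborhood of $N$. Combined with the twisted conjecture for coarsely embeddable spaces \cite[Theorem 1.2]{DG}, which we have neither used nor reproved, it yields the coarse Baum-Connes conjecture for extensions of coarsely embeddable groups \cite[Theorem 1.4]{DG}.

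We finish by explaining why coefficients that are not stable require a convention.

\begin{Exa}\label{exa:bad}
Let $X=\IZ$ and $\cA=\cK$, and let the $J_x$ be the restrictions of a unitary $J:\ell^2(P)\ox H\to H$. Let $m_x\in P_1$ have mass $2/3$ at $x$ and $1/3$ at $x+1$. Fix a unit vector $\omega\in H$, and let $q_x$ be the projection onto the line spanned by $(e_x+e_{m_x})\ox\omega$. The closed span of $C_0(\IZ,\cK)$ and the functions
$$x\mapsto\lambda(x)Jq_{x+n}J^*,\qquad\lambda\in\ell^\infty(\IZ),\ n\in\IZ,$$
is a coarse $\IZ$-algebra. Apply Definition \ref{def:Rd} to it without stabilizing. For $d\ge1$, the algebra $R_d$ consists of the compact perturbations of the operators $\sum_x\lambda(x)q_x$, so its quotient by the compact operators is $\ell^\infty/c_0$. An element $T\in R_d$ with $\delta(T)<2/3$ is compact, since its entries at $(x,m_x)$ vanish. So $R_0$ maps to zero in $\ell^\infty/c_0$, and the map $L(R_d)\to\ell^\infty/c_0$ factors through the contractible algebra $C_0(\IR_+,\ell^\infty/c_0)$. Hence, for every $d\ge1$, the class of $\sum_xq_x$ comes neither from $K_0(R_0)$ nor from $K_0(L(R_d))$.
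\end{Exa}

What fails in this example is (M), the property that lets covering isometries act. Lemmas \ref{lem:swindle} and \ref{lem:obstruction} use stability only through (M). So the conclusion of Theorem \ref{thm:main} also holds without stabilization, for any coarse algebra and any choice of identifications for which (M) is valid.

\end{document}
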